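\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Desc}{Desc}
\DeclareMathOperator{\Tel}{Tel}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
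\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\B}{\mathrm B}
\newcommand{\HCgpd}{\mathsf{HC}^{\mathrm{gpd}}_{k,l}}
\newcommand{\HCraw}{\mathsf{HC}^{\mathrm{raw}}_{k,l}}

\title{The matrix nerve and lax algebra bundles\\
Short proofs by a mapping cylinder and a universal cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-1.5em}
\begin{abstract}
Let $\C$ be the topological category of the algebras $M_{kl^n}$ and their
unital embeddings. Ershov proved that $|N\C|$ and $|\Ex(N\C)|$ have the
weak homotopy type of $B\Aut(M_k\otimes M_{l^\infty})$, and that this
space classifies strict and coherent lax algebra bundles over finite
complexes. We give simpler proofs of both theorems in full. The proof of
the first quotes two standard properties of fat realization and the
equivalence of projections of equal trace. It uses no correction of
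approximate matrix units, Quillen Theorem~A, semialgebraic triangulation
or subdivision theorem, and it includes an explicit contraction of
$\Aut(M_{l^\infty})$. The second theorem follows by pulling back one
universal cocycle, with no further analysis.
\end{abstract}
\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

A bundle of matrix algebras is glued from local pieces by isomorphisms.
In a lax algebra bundle, or LAB, the pieces need only embed compatibly
in larger matrix algebras over the overlaps. Suppose that the permitted
sizes are $k,kl,kl^2,\dots$. After tensoring with $M_{l^\infty}$, all the
fibers become isomorphic to the UHF algebra $D=M_k\otimes M_{l^\infty}$.
One may therefore hope to describe every $D$-bundle by finite-dimensional
data. Ershov \cite{E1} showed that this is possible, and that the data
are unique up to concordance. Our purpose is to simplify the proof.

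\paragraph{Main results.}
Write $\C$ for the topological category of the algebras $M_{kl^n}$ and
unital embeddings. We first prove the nerve theorem
\cite[Theorem~3.1]{E1},
\[
 |\Ex(N\C)|\ \simeq\ |N\C|\ \xrightarrow[\simeq]{\ \rho\ }\ B\Aut(D),
\]
for ordinary realizations and for the same map $\rho$. We then prove the
classification theorem \cite[Theorem~3.2]{E1},
\[
 \mathsf F(X)\cong\HCraw(X)\cong\HCgpd(X)\cong[X,|N\C|]\cong[X,B\Aut(D)].
\]
Here $X$ is a finite CW complex, and the first three sets consist of the
classes of normalized strict, raw coherent and completed coherent LABs.

\paragraph{Proof strategy.}
The map $\rho$ is defined through a category containing both the matrix
algebras and $D$. No arrow leads from $D$ back to a matrix algebra, so its
classifying space is a double mapping cylinder whose ends are the two
spaces to be compared. Both attaching maps are realizations of levelwise
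weak equivalences.

The passage to ordinary realizations rests on the fact that every
endomorphism in $\C$ is invertible. It follows that each degeneracy of
$\Ex(N\C)$ is a sum of inclusions $Y\times\{1\}\subset Y\times\Gamma$
with $\Gamma$ a Lie group. The local structure of $Y$ is thus irrelevant.
Barycentric subdivision then gives an explicit homotopy inverse to the
map $N\C\to\Ex(N\C)$ on fat realizations.

For the classification, we read a point of a fat realization as a step
function on $(0,1)$. Evaluating it at finitely many times gives a
universal cocycle. Taking unions of index sets joins any cocycle to the
pullback of the universal one. This concordance survives normalization,
and naturality carries it over to raw coherent data.

\paragraph{Relation to earlier work.}
The proof of the nerve theorem in \cite[Sections~4--6]{E1} uses a
continuous correction of approximate matrix units, the contractibility
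theorem of Dadarlat and Pennig, two applications of topological
Theorem~A, semialgebraic triangulation of the latching pairs, and Kan's
subdivision theorem. A shorter argument by homotopy orbits of flag spaces
appears in \cite[Proposition~3.3]{E3}. It retains the first two
ingredients, and it does not treat $\Ex(N\C)$ or the zigzag defining
$\rho$.

Like both of these proofs, ours depends on the two descriptions of
$\Emb(M_{kl^n},D)$ in Proposition~\ref{prop:two}. Their derivation from
unitary groups follows the case $n=0$ in
\cite[proof of Theorem~4.1]{E2}. The contraction in
Lemma~\ref{lem:contract} is the formula of Dadarlat and Pennig
\cite[Lemma~2.2 and Theorem~2.3]{DP}. We obtain the path it requires by
permuting tensor factors, so the theory of strongly self-absorbing
algebras is not needed. The middle of our cylinder is the bisimplicial
space familiar from Quillen's proof of Theorem~A \cite{Quillen}. It is
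also a model of the homotopy quotient in \cite{E3}. Recognizing the
cylinder gives the statement about $\rho$ at once.
Section~\ref{sec:Ex} replaces both the triangulation and the appeal to
Kan's theorem \cite{Kan} by formulas.

The classification in \cite[Sections~7--12]{E1} passes through ambient
$D$-bundles, a simultaneous gauge lemma, a relative extension theorem,
a comparison of choices of cores, and subdivisions of prisms. All of these
are replaced by Proposition~\ref{prop:universal}. The principle that a
realization classifies cocycles up to concordance is well known: see
tom Dieck \cite{tD}, Segal \cite{Segal68}, Madsen and Weiss
\cite[Section~4.1]{MW}, Baas, B\"okstedt and Kro \cite[Section~6]{BBK},
and Berwick-Evans, Boavida de Brito and Pavlov \cite[Section~6]{BEBP}.
We prove the form that we need directly. The picture of points as step
functions is borrowed from Drinfeld \cite{Drinfeld}. Two steps of
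\cite{E1} were already short, and we repeat them: the identification of
rectification, and descent after groupoid completion.

\paragraph{Scope and organization.}
The results of \cite{E1} on $K$-theory twists and permutations are not
considered here. Section~\ref{sec:conventions} states the theorems and the
quoted results. Sections~\ref{sec:emb}--\ref{sec:Ex} contain the whole
proof of the nerve theorem. Sections~\ref{sec:universal}--\ref{sec:coherent}
contain the classification.

\section{Conventions and the theorems}\label{sec:conventions}

Let $k\ge1$ and $l\ge2$ be integers. We do not need them to be coprime. Put
\[
 A_n=M_l^{\otimes n}\subset A=A_\infty=M_l^{\otimes\infty},\qquad
 D_n=M_k\otimes A_n\subset D=D_\infty=M_k\otimes A,
\]
and let $\iota_n:D_n\to D$ be the inclusion. Regrouping factors gives
$D_N=D_n\otimes A_{N-n}$ for $n\le N\le\infty$. Embeddings are unital
$*$-homomorphisms. Spaces of homomorphisms have the point-norm topology,
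and unitary groups have the norm topology. Set
\[
 G=\Aut(D),\qquad H=\Aut(A),\qquad E_n=\Emb(D_n,D).
\]

The category $\C$ has the discrete set of objects $D_0,D_1,\dots$ and the
morphism spaces $\C(n,m)=\Emb(D_n,D_m)$. The category $\widehat\C$ has the
additional object $D$, with $E_n$ as the space of arrows $D_n\to D$ and $G$
as the space of arrows $D\to D$. It has no arrows $D\to D_n$. Denote the
inclusions of the two full subcategories by $j:\C\to\widehat\C$ and
$u:{*G}\to\widehat\C$.

We work in compactly generated spaces. For a simplicial space $W$, let
$\kappa:\|W\|\to|W|$ be the quotient map from the fat realization to the
ordinary one. Write $\B\mathcal D=\|N\mathcal D\|$ and $BG=\B({*G})$.
A continuous natural transformation induces a homotopy on $\B$. In
particular, $\B\mathcal D$ is contractible if $\mathcal D$ has an initial
or terminal object whose arrows vary continuously. The symbol $\Tel$
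denotes a mapping telescope.

\begin{theorem}[The nerve theorem, {\cite[Theorem~3.1]{E1}}]\label{thm:main}
The maps
\[
 \B\C\xrightarrow{\ \B j\ }\B\widehat\C\xleftarrow{\ \B u\ }BG
\]
are weak equivalences, and the canonical maps
$\B\C\to|N\C|\to|\Ex(N\C)|$ are homotopy equivalences. Hence
$\rho=(\B u)^{-1}\,\B j\,\kappa^{-1}$ is an equivalence in the homotopy
category, and
\[
 |\Ex(N\C)|\simeq|N\C|\simeq B\Aut(D).
\]
\end{theorem}

\begin{theorem}[Classification, {\cite[Theorem~3.2]{E1}}]\label{thm:class}
For finite CW complexes $X$ there are natural bijections
\[
 \mathsf F(X)\cong\HCraw(X)\cong\HCgpd(X)\cong[X,|N\C|]\cong[X,B\Aut(D)].
\]
The first sends a strict diagram to its raw class, and the second is
induced by the diagonal. The composite of all four is categorical
rectification.
\end{theorem}

The terms in Theorem~\ref{thm:class} are defined in
Sections~\ref{sec:strict} and~\ref{sec:coherent}. The proof of
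Theorem~\ref{thm:main} quotes three standard facts.
\begin{enumerate}[leftmargin=3em]
\item[(R1)] A levelwise weak equivalence of semi-simplicial spaces induces
a weak equivalence of fat realizations \cite[Theorem~2.2]{ERW}.
\item[(R2)] If $W$ is \emph{good}, meaning that its degeneracies are closed
cofibrations, then $\kappa:\|W\|\to|W|$ is a homotopy equivalence
\cite[Proposition~A.1]{Segal74}.
\item[(P)] Two projections of equal trace in a matrix algebra or a UHF
algebra are Murray--von Neumann equivalent. Indeed, each is equivalent to
a nearby projection in a matrix stage \cite[Section~1]{Glimm}, where the
trace determines the rank.
\end{enumerate}
Theorem~\ref{thm:class} also involves the covering theorems of Segal and
of Dugger and Isaksen, as it does in \cite{E1}. We state them where they
are used.

\section{Embeddings into the limit algebra}\label{sec:emb}

Recall that a surjective orbit map of a topological group is a principal
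bundle for the stabilizer as soon as it has local sections.

\begin{lemma}[Unitary orbits]\label{lem:orbit}
For finite $n$ and $n\le N\le\infty$, the map
$U(D_N)\to\Emb(D_n,D_N)$, $v\mapsto\Ad(v)|_{D_n}$, is a principal
$U(A_{N-n})$-bundle.
\end{lemma}
\begin{proof}
Let $e_{ab}$ be matrix units of $D_n$, and fix an embedding $\varphi_0$.
By (P) there is $y\in D_N$ with $y^*y=e_{11}$ and
$yy^*=\varphi_0(e_{11})$. For any embedding $\varphi$, the element
\[
 x=\sum_a\varphi(e_{a1})\,y\,e_{1a}
\]
satisfies $xb=\varphi(b)x$ for all $b\in D_n$, so $x^*x$ commutes with
$D_n$. It is unitary when $\varphi=\varphi_0$, hence invertible for
$\varphi$ near $\varphi_0$. There $\varphi\mapsto x(x^*x)^{-1/2}$ is a
continuous section. The stabilizer of the inclusion is the unitary group
of the commutant $A_{N-n}$ of $D_n$.
\end{proof}

\begin{lemma}[Dadarlat--Pennig]\label{lem:contract}
The group $H$ is contractible.
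\end{lemma}
\begin{proof}
For an integer $m\ge0$, define an isomorphism $\theta_m:A\to A\otimes A$ by
dealing the tensor factors into two piles. The first $m$ go to the left,
the next $m$ to the right, and the rest alternately left and right. For
$\theta_{-m}$, send the first $m$ to the right and the next $m$ to the
left, and deal the rest as before. Then
$\theta_{\pm m}^{-1}\theta_{\pm(m+1)}$ permutes the factors numbered
$m+1,\dots,2m+2$. Join it to the identity through automorphisms of the
matrix algebra formed by these factors. This gives a path of isomorphisms
$\theta_t$, $t\in\mathbb R$, such that for $a\in A_m$
\[
 \theta_t(a)=a\otimes1\quad(t\ge m),\qquad
 \theta_t(a)=1\otimes a\quad(t\le-m).
\]
By density, $\theta_t(b)\to b\otimes1$ as $t\to+\infty$ for every $b\in A$.

Put $h_t(\alpha)=\theta_t^{-1}(\alpha\otimes\id)\theta_t$, and set
$h_{-\infty}(\alpha)=\id$ and $h_{+\infty}(\alpha)=\alpha$. It suffices to
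test continuity at $t=\pm\infty$ on elements $a\in A_m$. For $t\le-m$ we
have $h_t(\alpha)(a)=a$. For $t\ge m$ and $\beta\in H$,
\[
 \|h_t(\alpha)(a)-\beta(a)\|
 =\|\alpha(a)\otimes1-\theta_t\beta(a)\|
 \le\|\alpha(a)-\beta(a)\|+\|\beta(a)\otimes1-\theta_t\beta(a)\|,
\]
which tends to zero as $(t,\alpha)\to(+\infty,\beta)$.
\end{proof}

\begin{proposition}\label{prop:two}
The inclusions $D_N\subset D$ and the restriction $g\mapsto g\iota_n$
induce weak equivalences
\[
 \Tel_N\Emb(D_n,D_N)\longrightarrow E_n\longleftarrow G.
\]
The second map is a principal $H$-bundle.
\end{proposition}
\begin{proof}
Applying $\Ad$ to the sections of Lemma~\ref{lem:orbit} gives local
sections of $G\to E_n$. An automorphism fixing $D_n$ pointwise preserves
its commutant $A$, so the stabilizer of $\iota_n$ is $H$.
Lemma~\ref{lem:contract} now settles the second map.

The trace-preserving expectations $P_N:D\to D_N$ converge to the identity
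uniformly on compact sets. Given a compact set of unitaries $v$, take $N$
so large that $\|P_Nv-v\|<1$ on it. The unitary polar parts of
$(1-t)v+tP_Nv$ deform the set into $U(D_N)$ and fix its members in $D_N$.
Applied to spheres and disks, this shows that
$\varinjlim\pi_*U(D_N)=\pi_*U(D)$. The same holds for $A$. In particular,
all the spaces in Lemma~\ref{lem:orbit} are path connected. The five lemma,
applied to the homotopy sequences of those bundles, settles the first map.
\end{proof}

\section{The enlarged category as a double mapping cylinder}\label{sec:cyl}

\begin{proposition}\label{prop:zigzag}
The maps $\B j$ and $\B u$ are weak equivalences.
\end{proposition}
\begin{proof}
\emph{The cylinder.}
A simplex of $N\widehat\C$ that lies in neither subcategory is a string
\[
 D_{n_0}\to\dots\to D_{n_p}\to
 \underbrace{D\to\dots\to D}_{q+1},\qquad p,q\ge0.
\]
These strings form a bisimplicial space $Z_{p,q}$. Let $Z$ be its fat
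realization in both directions, taken in either order. Keeping one part of
a string gives projections $\B\C\leftarrow Z\to BG$. The simplex
$\Delta^{p+q+1}$ is the join of $\Delta^p$ and $\Delta^q$, that is, the
double mapping cylinder of
$\Delta^p\leftarrow\Delta^p\times\Delta^q\to\Delta^q$. This description
respects faces. Hence
\[
 \B\widehat\C=\B\C\ \cup\ (Z\times[0,1])\ \cup\ BG,
\]
with the ends attached by the two projections.

It is enough to show that both projections are weak equivalences. Indeed,
the double cylinder is the fat realization of
$Z\rightrightarrows\B\C\sqcup BG$. By (R1) we may then replace either end
by $Z$, and the result deformation retracts to the other end.

\smallskip\noindent\emph{The projection to $\B\C$.}
Realize first in $q$. Over the summand of $N_p\C$ with objects
$D_{n_0},\dots,D_{n_p}$, we get a product projection with fiber
$\|E_{n_p}\times G^\bullet\|$. Here $E_{n_p}\times G^\bullet$ is the nerve
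of the action groupoid. The weak equivalence $G\to E_{n_p}$ is equivariant,
so by (R1) the fiber is weakly equivalent to $\|G\times G^\bullet\|$. This
space is contractible, since $1$ is an initial object for the action of $G$
on itself. Now apply (R1) in $p$.

\smallskip\noindent\emph{The projection to $BG$.}
For $N\le\infty$, let $Y^N_p$ be the space of strings
$D_{n_0}\to\dots\to D_{n_p}\to D_N$. Realizing first in $p$ gives the
projections $\|Y^\infty\|\times G^q\to G^q$. By
Proposition~\ref{prop:two}, $\Tel_NY^N\to Y^\infty$ is a levelwise weak
equivalence. Telescopes commute with fat realization, so
$\|Y^\infty\|$ is weakly equivalent to $\Tel_N\|Y^N\|$. For finite $N$,
$Y^N$ is the nerve of $\C/D_N$, which has a terminal object. Thus
$\|Y^\infty\|$ is weakly contractible, and (R1) applies in $q$.
\end{proof}

\section{Degeneracies and the space \texorpdfstring{$\Ex(N\C)$}{Ex(NC)}}\label{sec:Ex}

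Let $\mathcal P[p]$ be the poset of nonempty subsets of
$[p]=\{0,\dots,p\}$. The $p$-simplices of $T=\Ex(N\C)$ are the functors
$\sigma:\mathcal P[p]\to\C$, topologized by their arrows. Simplicial
operators act by taking images of subsets. The canonical map
$\lambda:N\C\to T$ sends $c:[p]\to\C$ to $J\mapsto c(\max J)$.

\begin{lemma}\label{lem:good}
The simplicial spaces $N\C$ and $T$ are good.
\end{lemma}
\begin{proof}
Each level is a disjoint union of summands, one for each assignment of
objects. A degeneracy $s_i$ takes distinct summands into distinct summands.
We show that on a summand $Y$ it has the form
$Y\times\{1\}\subset Y\times\Gamma$ for a Lie group $\Gamma$, which is a
closed cofibration. For $N\C$ this holds with $\Gamma=\Aut(D_{n_i})$.

For $T$, let $\eta:[p+1]\to[p]$ be the surjection inducing $s_i$, and put
$\bar J=\eta^{-1}\eta(J)$. The sets with $J=\bar J$ form a copy of
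$\mathcal P[p]$. If $\sigma$ lies in the summand containing $s_iY$, then
$\sigma(J)=\sigma(\bar J)$. Therefore $g_J=\sigma(J\subseteq\bar J)$ is an
automorphism, and
\[
 \sigma(J\subseteq L)=g_L^{-1}\,\sigma(\bar J\subseteq\bar L)\,g_J .
\]
Conversely, this formula defines a functor from any member of $Y$ and any
automorphisms $g_J$, $J\ne\bar J$, if we put $g_J=1$ for $J=\bar J$. So the
summand is $Y\times\prod_{J\ne\bar J}\Aut(\sigma(J))$, and $s_iY$ is the
locus where every $g_J$ equals $1$.
\end{proof}

\begin{proposition}\label{prop:Ex}
The map $\|\lambda\|:\B\C\to\|T\|$ is a homotopy equivalence.
\end{proposition}
\begin{proof}
Write $t\in\Delta^p$ as a convex combination, with weights
$t'_0,\dots,t'_r$, of the barycenters of faces
$J_0\subsetneq\dots\subsetneq J_r$. Subdivision respects faces, so
\[
 \beta[\sigma;t]=[\sigma(J_0)\to\dots\to\sigma(J_r);\,t']
\]
defines a map $\beta:\|T\|\to\B\C$. If $e_0,\dots,e_p$ are the vertices of
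$\Delta^p$, then $\kappa\beta\|\lambda\|$ sends $[c;t]$ to
$[c;\sum_at'_ae_{\max J_a}]$. Straight lines in $\Delta^p$ give a homotopy
from this map to $\kappa$. By Lemma~\ref{lem:good} and (R2) we may cancel
$\kappa$, so $\beta\|\lambda\|\simeq\id$.

For the other composite, list the members $J$ of $\mathcal P[p]$ in
increasing order of $\sum_{i\in J}2^i$. This order extends inclusion and is
preserved by increasing injections $[p']\to[p]$. Given $\sigma\in T_p$,
define a simplex $\widehat\sigma$ of $T$, with the ordered set
$\mathcal P[p]$ as its vertices, by
\[
 \widehat\sigma(\mathcal J)=\sigma\Bigl(\bigcup_{J\in\mathcal J}J\Bigr),
 \qquad\varnothing\ne\mathcal J\subseteq\mathcal P[p].
\]
Its face spanned by the singletons is $\sigma$. Its face spanned by a chain
$J_0\subsetneq\dots\subsetneq J_r$ is
$\lambda(\sigma(J_0)\to\dots\to\sigma(J_r))$. Thus $[\sigma;t]$ and
$\|\lambda\|\beta[\sigma;t]$ are joined by a segment in $\widehat\sigma$.
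Passing to a face of $\sigma$ replaces $\widehat\sigma$ by the
corresponding face. Hence these segments form a homotopy
$\|\lambda\|\beta\simeq\id$.
\end{proof}

By Lemma~\ref{lem:good} and (R2), the fat realizations of $N\C$ and $T$ may
be replaced by the ordinary ones. Propositions~\ref{prop:zigzag}
and~\ref{prop:Ex} therefore prove Theorem~\ref{thm:main}.

\section{The universal cocycle}\label{sec:universal}

From now on $X$ is a finite CW complex. Unless stated otherwise, a cover
$\cU=\{U_i\}$ of $X$ is a finite indexed open cover. Empty members are
allowed, and pullbacks keep all indices. For a nonempty set $S$ of indices
put $U_S=\bigcap_{i\in S}U_i$. The topological poset $\cU_\cap$ has object
space $\coprod_SU_S$, with $(x,S)\le(x,S')$ when $S\subseteq S'$.
A \emph{refinement} is a cover $\cU'$ with a map of indices $\alpha$ such
that $U'_i\subseteq U_{\alpha(i)}$. It induces the functor
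$(x,S)\mapsto(x,\alpha(S))$ from $\cU'_\cap$ to $\cU_\cap$.

The projection $\epsilon:\B\cU_\cap\to X$ is a homotopy equivalence
\cite[Proposition~4.1]{Segal68}. Here (R2) applies because the degeneracies
are inclusions of summands. A partition of unity $(\psi_i)$ with closed
supports in the $U_i$ gives a section $\zeta$ of $\epsilon$. Namely, write
the point $(\psi_i(x))_i$ of the simplex as a combination of barycenters of
faces $S_0\subsetneq\dots\subsetneq S_r$, and take the same combination of
$(x,S_0),\dots,(x,S_r)$. Near a point $x_0$ only indices with $x_0\in U_i$
occur, so $\zeta$ is continuous.

\begin{definition}
Let $W$ be a simplicial space. A \emph{$W$-cocycle} on $X$ is a cover
$\cU$ with a simplicial map $a:N\cU_\cap\to W$. Its \emph{class} is
\[
 \Phi(a)=\|a\|\,\epsilon^{-1}=[\,\|a\|\zeta\,]\in[X,\|W\|].
\]
A \emph{concordance} is a cocycle on $X\times[0,1]$.
\end{definition}

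Refinements and pullbacks commute with $\epsilon$. Hence $\Phi$ is
unchanged by refinement and natural in $X$. In particular, the two ends of
a concordance have the same class.

A point $y=[w;t_0,\dots,t_p]$ of $\|W\|$ cuts $(0,1)$ into consecutive
intervals of lengths $t_0,\dots,t_p$. For $\tau\in(0,1)$, let $V_\tau$ be
the set of $y$ for which $\tau$ is not a cut point. For such $y$, let
$i(\tau)\in[p]$ be the number of the interval containing $\tau$. The
preimage of $V_\tau$ in $W_p\times\Delta^p$ is open, and $i(\tau)$ is
locally constant on it. So the $V_\tau$ form an open cover of $\|W\|$. For
nonempty finite sets $S_0\subseteq\dots\subseteq S_r\subset(0,1)$ and
$y\in V_{S_r}$, put
\begin{equation}\label{eq:omega}
 \omega(y;S_0,\dots,S_r)=\nu^*w\in W_r,\qquad
 \nu:[r]\to[p],\quad\nu(b)=i(\max S_b).
\end{equation}
The map $\nu$ is monotone. It never selects an interval of length zero, so
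$\omega$ does not depend on the representative of $y$. Thus $\omega$ is a
continuous simplicial map, and it is natural in $W$.

Given $f:X\to\|W\|$, choose a finite subcover of $\{f^{-1}V_\tau\}$ and let
$f^*\omega$ be the resulting cocycle. Any two choices are subcovers of
their union.

\begin{proposition}\label{prop:universal}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $W$ is good, then $\Phi(f^*\omega)=[f]$ for every $f:X\to\|W\|$.
\item For any $W$ and any $W$-cocycle $a$, there is a concordance whose
ends are $a$ and $(\|a\|\zeta)^*\omega$, up to adjoining empty members to
the covers.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Let $f(x)=[w;t]$. The maps $\kappa\|f^*\omega\|$ and $\kappa f\epsilon$
send $[x;S_0,\dots,S_r;t']$ to $[w;\sum_bt'_be_{\nu(b)}]$ and $[w;t]$,
respectively. Join these points by a segment in $\Delta^p$. The segments
respect the face identifications in $t$ and $t'$, and they vary
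continuously because $\nu$ is locally constant. Cancelling $\kappa$ by (R2)
gives $\|f^*\omega\|\simeq f\epsilon$.

(ii) Pull back the universal cocycle of $N\cU_\cap$ along $\zeta$. This
gives a cover $\cU'$ and a continuous functor $c:\cU'_\cap\to\cU_\cap$.
By naturality of $\omega$, we have $(\|a\|\zeta)^*\omega=a\circ Nc$. Since
$\zeta$ is a section, $c(x,S')=(x,c_x(S'))$, where the set $c_x(S')$ is
locally constant in $x$ and increases with $S'$. Put
$c_x(\varnothing)=\varnothing$. Cover $X\times[0,1]$ by the sets
$U_i\times[0,1)$ and $U'_\tau\times(0,1]$. Then
\[
 h\bigl((x,t),S\sqcup S'\bigr)=\bigl(x,\,S\cup c_x(S')\bigr)
\]
is a continuous functor to $\cU_\cap$. It is the identity at $t=0$ and
equals $c$ at $t=1$. So $a\circ Nh$ is the required concordance.
\end{proof}

\section{Strict LABs, normalization, and rectification}\label{sec:strict}

\begin{definition}[{\cite[Section~7]{E1}}]
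A \emph{strict LAB} on a cover $\cU$ consists of a $D_{n_S}$-bundle
$\cA_S$ over each nonempty $U_S$, and of bundle embeddings
$\cA_S|_{U_{S'}}\to\cA_{S'}$ for $S\subseteq S'$ that respect identities
and composition. It is \emph{normalized} if $n_S=0$ for singletons $S$.
A \emph{morphism} is a family of bundle embeddings commuting with the
structure maps. The set $\mathsf F(X)$ is the quotient of the normalized
strict LABs by the equivalence relation generated by morphisms, by
refinements, and by passing between the ends of a normalized LAB on
$X\times[0,1]$.
\end{definition}

If $n_S$ is only required to be locally constant on $U_S$, we speak of a
\emph{diagram}. An $N\C$-cocycle is a continuous functor $\cU_\cap\to\C$.
Equivalently, it is a diagram whose bundles are trivialized over each piece
of constant rank. Morphisms of such diagrams are natural transformations.

\begin{lemma}\label{lem:frames}
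Refining a LAB and trivializing its bundles identifies $\mathsf F(X)$ with
the set of normalized $N\C$-cocycles modulo natural transformations,
refinements and concordances.
\end{lemma}
\begin{proof}
We first show that every diagram has a refinement whose bundles are trivial
and of constant rank. Choose closed sets $K_i\subseteq U_i$ whose interiors
cover $X$. For $x\in X$ put $S(x)=\{i:x\in K_i\}$, and choose $\alpha(x)$
with $x$ in the interior of $K_{\alpha(x)}$. Choose an open neighborhood
$O_x\subseteq K_{\alpha(x)}\cap U_{S(x)}$ that misses every $K_i$ with
$i\notin S(x)$, and on which every $\cA_S$ with $S\subseteq S(x)$ is
trivial of constant rank. If $O_y$ meets $O_x$, then $\alpha(y)\in S(x)$.
So a finite subcover of $\{O_x\}$, with index map $\alpha$, has the
required property.

Among the normalized diagrams, let $\mathcal M$ be either the class of LABs
or the class of those underlying a cocycle. It is closed under pullback and
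refinement. Send a normalized diagram to the equivalence class, within
$\mathcal M$, of any refinement lying in $\mathcal M$. Two such
refinements, on covers $\{O_a\}$ and $\{O'_b\}$, are the ends of the
refinement of the constant concordance to the sets $O_a\times[0,1)$ and
$O'_b\times(0,1]$. Refining this concordance into $\mathcal M$ shows that
the choice does not matter. Every morphism, refinement or concordance can
likewise be refined into $\mathcal M$. Hence both choices of $\mathcal M$
give the same quotient as the class of all normalized diagrams. Finally,
a change of trivializations is a natural isomorphism.
\end{proof}

\begin{theorem}[Strict classification]\label{thm:strict}
The class map is a natural bijection $\Phi:\mathsf F(X)\to[X,\B\C]$.
\end{theorem}
\begin{proof}
The map $\Phi$ respects the three relations of Lemma~\ref{lem:frames}.
For a cocycle $a$, let $a^0$ be obtained by replacing each $a(x,\{i\})$ by
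its standard subalgebra $D_0$ and restricting the arrows out of it. This is
a functor because singletons are minimal, and the inclusions form a natural
transformation $a^0\Rightarrow a$. The operation fixes normalized cocycles,
and it commutes with pullback and with passage to subcovers.

Put $\Psi[f]=[(f^*\omega)^0]$. This class is independent of the finite
subcover, and a homotopy of $f$ gives a normalized concordance. By
Lemma~\ref{lem:good} and Proposition~\ref{prop:universal}(i),
$\Phi\Psi[f]=\Phi(f^*\omega)=[f]$. If $a$ is normalized, apply $(-)^0$ to
the concordance of Proposition~\ref{prop:universal}(ii). The result joins
$a$ to a representative of $\Psi\Phi(a)$.
\end{proof}

\paragraph{Categorical rectification.}
For a cocycle $a$, let $\K(a)$ have the same objects as $\cU_\cap$. An
arrow of $\K(a)$ is an arrow $e$ of $\cU_\cap$ together with an isomorphism
$D_n\otimes A\to D_m\otimes A$ extending $a(e):D_n\to D_m$. Such an
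isomorphism is an element $g\in G$ with
\begin{equation}\label{eq:rect}
 g\,\iota_n=\iota_m\,a(e).
\end{equation}
Keeping $e$ or $g$ defines functors $q:\K(a)\to\cU_\cap$ and
$F:\K(a)\to{*G}$. By Proposition~\ref{prop:two}, $N_pq$ is a bundle with
contractible fiber $H^p$, so $\B q$ is a weak equivalence. The
\emph{categorical rectification} of $a$ is the $D$-bundle classified by
$\B F\,(\epsilon\,\B q)^{-1}$. (In \cite[Section~7.1]{E1} the same gluing
is recorded by the inverse isomorphisms on the opposite category.)
Equation~\eqref{eq:rect} says that the $\iota_n$ form a natural
transformation $jaq\Rightarrow uF$. Hence the rectification of $a$ is
classified by $(\B u)^{-1}\,\B j\,\Phi(a)$, the image of $\Phi(a)$ under
$\rho$.

\section{Raw and completed coherent classes}\label{sec:coherent}

We apply $\Sing$ levelwise. For a simplicial space $W$, put
$W'_p=|\Sing W_p|$. By (R1) and (R2) there are natural weak equivalences
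\begin{equation}\label{eq:diag}
 \|W\|\longleftarrow\|W'\|\longrightarrow|W'|\cong|\diag\Sing W|.
\end{equation}

\subsection{Raw data}

Let $\mathbf C$ be a Reedy fibrant replacement of $\Sing N\C$.
A \emph{raw datum} on $\cU$ is a component of the mapping space
$\Map(\Sing N\cU_\cap,\mathbf C)$. The set $\HCraw(X)$ consists of raw data
modulo refinement and concordance \cite[Section~12.2]{E1}.

Let $\mathcal H$ be the category of simplicial spaces with the levelwise
weak equivalences inverted. Levelwise $\Sing$ and realization identify it
with the Reedy homotopy category of bisimplicial sets. Every bisimplicial
set is Reedy cofibrant, so a raw datum is exactly a morphism
$N\cU_\cap\to N\C$ in $\mathcal H$. By (R1), the formula
$\Phi(a)=\|a\|\epsilon^{-1}$ still makes sense. Under \eqref{eq:diag} it is
the class obtained by taking diagonals.

\begin{proposition}\label{prop:raw}
The map $\Phi:\HCraw(X)\to[X,\B\C]$ is a natural bijection.
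\end{proposition}
\begin{proof}
For any $W$, let $\mathsf R(W)$ be the set of morphisms $N\cU_\cap\to W$ in
$\mathcal H$, over all covers of $X$, modulo refinement and concordance.
Both $\mathsf R(W)$ and $[X,\|W\|]$ are functors on $\mathcal H$. The maps
\[
 \Phi:\mathsf R(W)\to[X,\|W\|],\qquad
 \Psi:[X,\|W\|]\to\mathsf R(W),\quad\Psi[f]=[f^*\omega],
\]
commute with simplicial maps in $W$. They therefore commute with inverses
of levelwise weak equivalences, and so with all morphisms of $\mathcal H$.

Every class $[a]\in\mathsf R(W)$ equals $a_*[\id]$, where $\id$ is the
identity cocycle with values in $N\cU_\cap$. By
Proposition~\ref{prop:universal}(ii), $\Psi\Phi$ fixes $[\id]$. By
naturality it fixes $[a]$. For $W=N\C$,
Proposition~\ref{prop:universal}(i) gives $\Phi\Psi=\id$.
\end{proof}

\subsection{Completed data}

Let $K$ be a Kan replacement of $\diag\Sing N\C$. For any indexed open
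cover $\cU$, let $\check C_p(\cU)=\coprod U_{i_0}\cap\dots\cap U_{i_p}$ be
its \v Cech nerve, and put
\[
 \Desc(\cU)=\holim_{[p]\in\Delta}\Map(\Sing\check C_p(\cU),K).
\]
The set $\HCgpd(X)$ consists of the points of these spaces modulo paths,
refinement and concordance \cite[Section~12.1]{E1}.

\begin{proposition}\label{prop:gpd}
There is a natural bijection $\HCgpd(X)\cong[X,\B\C]$.
\end{proposition}
\begin{proof}
For every open cover, the homotopy colimit of $\check C_\bullet(\cU)$ maps
to $X$ by a weak equivalence \cite[Theorem~2.1]{DI}. The functor
$\Map(-,K)$ turns homotopy colimits into homotopy limits. So refinement
from the cover $\{X\}$ gives a weak equivalence
$\Map(\Sing X,K)\to\Desc(\cU)$. The resulting bijections
$\pi_0\Desc(\cU)\cong[X,|K|]$ commute with refinement and pullback.
In particular, they agree on the two ends of a concordance. Thus
$\HCgpd(X)\cong[X,|K|]$, and \eqref{eq:diag} identifies this set with
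$[X,\B\C]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Theorem~\ref{thm:strict} and Propositions~\ref{prop:raw}
and~\ref{prop:gpd} identify the first three sets naturally with
$[X,\B\C]$. Theorem~\ref{thm:main} does the same for the last two.
A strict cocycle and its raw class have the same image under $\Phi$, so the
first bijection is the stated one. The second is induced by the diagonal,
by \eqref{eq:diag}. The composite sends $a$ to the image of $\Phi(a)$ under
$\rho$, which is its categorical rectification by
Section~\ref{sec:strict}.
\end{proof}

\end{document}
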